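\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0.3ex}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\indeg}{\Delta^-}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\stw}{stw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf Embedding Minor-Free Graphs\\ into Optimal Sparse Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

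\begin{abstract}
We determine the optimal treewidths of the two factors in a sparse product structure theorem for $K_t$-minor-free graphs, for every $t\geq5$. Every such graph is contained in $(\vec H\boxslash\vec S)\boxtimes K_c$, where $\boxslash$ is the directed product, $H$ has treewidth at most $t-2$, $S$ has simple treewidth at most $t-4$, and $c$ and the indegrees are bounded in terms of $t$. In any such theorem, one factor must have treewidth at least $t-2$ and both must have treewidth at least $t-4$. For $t=5$ the graph $S$ is a path, and the treewidths are those of the Planar Graph Product Structure Theorem. Previously, sparse products were known for these classes only with unspecified treewidth, and the bound $t-2$ only for dense products. More generally, if the excluded minor becomes planar after deleting $k\geq1$ vertices, then $S$ can be taken to have simple treewidth at most $k$. For minor-closed classes that are closed under clique-sums, the converse also holds.
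\end{abstract}

\section{Introduction}
\label{s:intro}

A product structure theorem places every graph from a given class inside a product of simpler graphs. The \defn{strong product} $H_1\boxtimes H_2$ has vertex set $V(H_1)\times V(H_2)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. A graph is \defn{contained} in $G$ if it is isomorphic to a subgraph of $G$. The subject began with the following result of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood, in which $\tw$ denotes treewidth.

\begin{thm}[Planar Graph Product Structure Theorem \cite{DJMMUW}]
\label{thm:planar}
Each planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $\tw(H)\leq3$ and $P$ is a path.
\end{thm}

A graph is \defn{$k$-apex} if deleting at most $k$ of its vertices leaves a planar graph. A minor-closed class embeds in products of a bounded treewidth graph and a path exactly when it omits some $1$-apex graph \cite{DJMMUW}. So already for $K_6$-minor-free graphs, the path has to be replaced. Liu, Norin and Wood showed that a second graph of bounded treewidth will do.

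\begin{thm}[\cite{LNW}]
\label{thm:dense}
For each $t\geq5$ there exists $c$ such that each $K_t$-minor-free graph is contained in $H_1\boxtimes H_2\boxtimes K_c$, where $\tw(H_1),\tw(H_2)\leq t-2$.
\end{thm}

They also showed that neither factor can have treewidth less than $t-5$, as long as the other has bounded treewidth. The product in Theorem~\ref{thm:dense} may be dense, since the strong product of two stars contains a large complete bipartite graph. This paper finds the sharp version of Theorem~\ref{thm:dense} in which the product is sparse.

\subsection{Directed Product}

We follow the notation of Hendrey, Wood and Yip \cite{HWY}. A digraph $\vec H$ has underlying graph $H$ and maximum indegree $\indeg(\vec H)$. Two vertices may be joined by arcs in both directions. The \defn{directed product} of $\vec H_1,\dots,\vec H_m$ has vertex set $V(H_1)\times\dots\times V(H_m)$. It has an arc from $(x_1,\dots,x_m)$ to a different vertex $(y_1,\dots,y_m)$ if, for every $i$, either $x_i=y_i$ or $\overrightarrow{x_iy_i}\in E(\vec H_i)$. Its underlying graph is written $\vec H_1\boxslash\dots\boxslash\vec H_m$. If every factor has maximum indegree at most $d$, then every $n$-vertex subgraph of the product has at most $(d+1)^mn$ edges. In this sense the product is sparse.

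Say a graph class $\mathcal G$ is \defn{$(p,q)$-embeddable} if there exist $c$ and $d$ such that each graph in $\mathcal G$ is contained in $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$ for some digraphs with
\[
\tw(H_1)\leq p,\qquad \tw(H_2)\leq q,\qquad \indeg(\vec H_1),\indeg(\vec H_2)\leq d.
\]
By Theorem~\ref{thm:planar}, planar graphs are $(3,1)$-embeddable: orient $H$ with indegree at most $3$, and direct each edge of $P$ both ways.

Liu, Norin and Wood \cite{LNW} proved that every proper minor-closed class is $(p,q)$-embeddable for some $p$ and $q$. Their bounds are the unspecified constants of the Graph Minor Structure Theorem. Hendrey, Wood and Yip \cite{HWY} took up the problem of minimising the treewidth of the factors in a sparse product, for graphs of given treewidth or simple treewidth. Our first result solves this problem for $K_t$-minor-free graphs.

\begin{thm}
\label{thm:Kt}
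Let $t\geq5$ and $p\geq q$. The class of $K_t$-minor-free graphs is $(p,q)$-embeddable if and only if $p\geq t-2$ and $q\geq t-4$.
\end{thm}

Thus Theorem~\ref{thm:dense} can be made sparse, while at the same time the treewidth of one factor drops by two. The optimal pair is the planar pair $(3,1)$ with $t-5$ added to each entry.

\subsection{Simple Treewidth and Apex Number}

A \defn{simple $k$-tree} is built from $K_{k+1}$ by adding vertices one at a time, each adjacent to exactly the vertices of a $k$-clique that has not been used for this purpose before. The \defn{simple treewidth} $\stw(G)$ is the least $k\geq1$ such that $G$ is a subgraph of a simple $k$-tree \cite{KU,HWY}. We have $\tw(G)\leq\stw(G)$. The simple $1$-trees are paths, the simple $2$-trees are maximal outerplanar graphs, and the simple $3$-trees are the planar $3$-trees.

Our main theorem shows that simple $k$-trees play the same role for an excluded $k$-apex graph that paths play for an excluded $1$-apex graph. For a non-planar graph $X$, define:
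\begin{itemize}
\item $a(X)$ to be the least number of vertices whose deletion leaves a planar graph;
\item $b(X)$ to be the least number of vertices whose deletion leaves at most one edge.
\end{itemize}
Then $a(X)\geq1$ and $b(X)\geq3$.

\begin{thm}
\label{thm:main}
For every non-planar graph $X$ there exist $c$ and $d$ such that every $X$-minor-free graph is contained in $(\vec H\boxslash\vec S)\boxtimes K_c$ for some digraphs $\vec H$ and $\vec S$ with
\[
\tw(H)\leq b(X),\qquad \indeg(\vec H)\leq d,\qquad \stw(S)\leq a(X),\qquad \indeg(\vec S)\leq 2a(X).
\]
\end{thm}

The digraph $\vec S$ is a finite part of one explicit digraph that depends only on $a(X)$. The constants $c$ and $d$ come from graph minor structure theory, and we make no attempt to estimate them.

When $a(X)=1$ the graph $S$ is a path, and we recover a theorem of Illingworth, Scott and Wood \cite{ISW}. For general $X$, Liu, Norin and Wood \cite{LNW} gave a dense product in which the treewidth of both factors is at most the vertex cover number of $X$, which is at least $b(X)$. As an example of Theorem~\ref{thm:main}, $K_6$-minor-free graphs, and hence all linklessly embeddable graphs, embed in the sparse product of a graph of treewidth $4$, an outerplanar graph and a bounded clique.

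For excluded complete bipartite graphs we decide every pair $(p,q)$ but one.

\begin{thm}
\label{thm:Kst}
Let $t\geq s\geq3$ and $p\geq q$, with $(p,q)\neq(s-1,s-1)$. The class of $K_{s,t}$-minor-free graphs is $(p,q)$-embeddable if and only if $p\geq s$ and $q\geq s-2$.
\end{thm}

We also obtain a characterisation, whose case $k=1$ is the analogue of the one in \cite{DJMMUW}.

\begin{thm}
\label{thm:char}
Let $k\geq1$, and let $\mathcal G$ be a minor-closed class that is closed under clique-sums. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some $k$-apex graph is not in $\mathcal G$.
\item There exist $p$ and $d$ such that each graph in $\mathcal G$ is contained in $\vec H\boxslash\vec S$, where $\tw(H)\leq p$, $\stw(S)\leq k$, and both maximum indegrees are at most $d$.
\item There exists $p$ such that each graph in $\mathcal G$ is contained in $H_1\boxtimes H_2$, where $\tw(H_1)\leq p$ and $\tw(H_2)\leq k$.
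\end{enumerate}
\end{thm}

Our bounds are collected in Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\caption{The pair achieved by Theorem~\ref{thm:main}, and necessary conditions for the class to be $(p,q)$-embeddable with $p\geq q$.}
\label{tab:summary}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{excluded minor}&\textbf{achieved}&\textbf{larger factor}&\textbf{smaller factor}\\
\hline
$K_t$, $t\geq5$&$(t-2,t-4)$&$p\geq t-2$&$q\geq t-4$\\
\hline
$K_{s,t}$, $t\geq s\geq3$&$(s,s-2)$&$p\geq s$ if $q=s-2$&$q\geq s-2$\\
\hline
non-planar $X$&$(b(X),a(X))$&$p\geq\tw(X)-1$&$q\geq a(X)$ if $X$ is\\
&&&$a(X)$-connected\\
\hline
\end{tabular}
\end{table}

\subsection{Lower Bounds}

The optimality statements rest on three results. Hendrey, Wood and Yip \cite{HWY} proved that graphs of treewidth $k$ do not embed in a sparse product of two factors of treewidth $k-1$. We show that neither a clique factor nor further factors help.

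\begin{thm}
\label{thm:larger}
For all $k,m,c,d\geq1$ there is a graph $G$ with $\tw(G)\leq k$ such that the following holds. If $G$ is contained in $(\vec H_1\boxslash\dots\boxslash\vec H_m)\boxtimes K_c$ and each $\indeg(\vec H_i)\leq d$, then some $H_i$ contains $K_{k+1}$.
\end{thm}

The second result applies to dense products as well. It improves the lower bound $t-5$ of \cite{LNW} to $t-4$.

\begin{thm}
\label{thm:smaller}
For all $k\geq0$ and $p,c\geq1$ there is a graph $G$, obtained from $k$-apex graphs by pasting along cliques of size at most $k$, such that the following holds. If $G$ is contained in $H_1\boxtimes H_2\boxtimes K_c$ and $\tw(H_1)\leq p$, then $H_2$ contains $K_{k+2}$.
\end{thm}

The third concerns both factors at once. Its case $k=0$ follows from a theorem of Distel, Hendrey, Karol, Wood and Yip \cite{DHKWY}.

\begin{thm}
\label{thm:both}
For each $k\geq0$, the class of graphs obtained from $k$-apex graphs by pasting along cliques of size at most $k+2$ is not $(k+2,k+1)$-embeddable.
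\end{thm}

\textbf{Outline of the paper.} Section~\ref{s:prelim} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{s:upper}. Section~\ref{s:lower} proves the three lower bounds, and then deduces Theorems~\ref{thm:Kt}, \ref{thm:Kst} and~\ref{thm:char}. Section~\ref{s:conj} discusses the pair left undecided by Theorem~\ref{thm:Kst}.

\section{Preliminaries}
\label{s:prelim}

Graphs are simple, and are finite except for the digraph $\vec S_k$ of Section~\ref{ss:second}. See \cite{Diestel} for standard definitions. We write $C+v$ for $C\cup\{v\}$. For a set $O$ of vertices in a digraph, $N^-[O]$ consists of $O$ and all in-neighbours of vertices in $O$.

Let $(B_x:x\in V(T))$ be a tree-decomposition of $G$. The \defn{torso} $G_x$ is obtained from $G[B_x]$ by making $B_x\cap B_y$ a clique for every neighbour $y$ of $x$. We use two standard facts: every clique lies in a bag, and every family of pairwise intersecting connected subgraphs is met by a single bag.

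A \defn{layering} is a sequence $(L_0,L_1,\dots)$ of disjoint, possibly empty, sets that cover the vertices, such that the ends of each edge lie in the same set or in consecutive sets. The \defn{quotient} $G/\mathcal P$ by a partition $\mathcal P$ of $V(G)$ has the parts as its vertices, with two parts adjacent if some edge of $G$ joins them.

The next observation restates the definition of the product.

\begin{obs}
\label{obs:embed}
A graph $G$ is contained in $(\vec H_1\boxslash\dots\boxslash\vec H_m)\boxtimes K_c$ if and only if there are an orientation of $G$ and maps $\pi_i:V(G)\to V(H_i)$ such that:
\begin{enumerate}[label=\textbf{(E\arabic*):},leftmargin=4em]
\item for each arc $\overrightarrow{uv}$ and each $i$, we have $\pi_i(u)\in N^-[\{\pi_i(v)\}]$;
\item the map $(\pi_1,\dots,\pi_m)$ takes each value at most $c$ times.
\end{enumerate}
\end{obs}

Given such an embedding, we fix the orientation and call $\pi_i$ the \defn{$H_i$-projection}. Projections from a strong product are defined in the same way. A clique is \defn{$\pi_i$-rainbow} if $\pi_i$ is injective on it, in which case its image is a clique of the same size in $H_i$. When $m=2$, a clique is \defn{diagonal} if it is rainbow for both projections.

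If $G=G_1\cup G_2$ and $G_1\cap G_2$ is complete, then $G$ is obtained by \defn{pasting} $G_1$ and $G_2$ along the clique $V(G_1\cap G_2)$. To \defn{attach} a graph $F$ to a clique $C$ is to add a new copy of $F$ and join each of its vertices to each vertex of $C$. A $(j+1)$-connected minor of a graph obtained by pasting along a clique of size at most $j$ is a minor of one of the two pieces. Since minors of $k$-apex graphs are $k$-apex, this gives the following.

\begin{obs}
\label{obs:paste}
If $X$ is $(j+1)$-connected and not $k$-apex, then every graph obtained from $k$-apex graphs by pasting along cliques of size at most $j$ is $X$-minor-free.
\end{obs}

\section{Minor-Free Graphs}
\label{s:upper}

This section proves Theorem~\ref{thm:main}. The graph is split into torsos, each consisting of a few apex vertices and a layered part. The second factor has to separate the layers of each torso.

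The natural approach is to give each torso its own new vertices in the second factor. This costs treewidth. It also conflicts with the orientation of the first factor, which we cannot control. We instead use one fixed digraph for all torsos. The apex vertices of a torso receive a projection that is already in use, and unrelated torsos may send their layers along the same path. Only boundedly many of these paths leave any vertex in the forward direction, so they can be directed both ways. Edges between layers can then be oriented to suit the first factor.

For an excluded $1$-apex graph, this reduces to the concatenation of layerings along clique-sums in \cite{DMW,DJMMUW}. The device of reusing the last vertex of a clique as a projection appears in \cite{HWY}.

\subsection{The Second Factor}
\label{ss:second}

Fix $k\geq1$. We build a countable digraph $\vec S_k$; compare the universal graph for simple treewidth in \cite{HMSTW}. Some of its vertices are called \defn{sites}. Each site $z$ comes with a set $K(z)$ of $k$ other vertices, and we write $K[z]:=K(z)+z$.

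Start with a transitive tournament on $k+1$ vertices. Its sink $z_0$ is a site, and $K(z_0)$ consists of the other $k$ vertices. Then, for every site $z$ and every $(k-1)$-subset $Y$ of $K(z)$, add one new site $z'$ with
\[
K(z'):=Y+z .
\]
Call $z'$ a \defn{child} of $z$. Add an arc from each vertex of $K(z')$ to $z'$, and add the arc $\overrightarrow{z'z}$. Thus each site is joined to each of its children in both directions.

\begin{lem}
\label{lem:S}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\indeg(\vec S_k)\leq2k$, and every finite subgraph of $S_k$ has simple treewidth at most $k$.
\item Let $z$ be a site, and let $Y\subseteq K[z]$ with $|Y|\leq k-1$. Then there are sites $z=z^0,z^1,z^2,\dots$, each a child of the one before, such that $Y\subseteq K[z^i]$ for all $i\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The in-neighbours of a site $z$ are the $k$ vertices of $K(z)$ and its $k$ children. Vertices that are not sites have indegree less than $k$. By induction, $K[z]$ is a clique for every site $z$. If $z'$ is a child of $z$, then $z$ is the most recently added site in $K(z')$, so the set $K(z')$ determines $z$ and hence $z'$. No $k$-clique is therefore used twice, and every finite stage of the construction is a simple $k$-tree.

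(b) Suppose $Y\subseteq K[z^i]$. Choose a $(k-1)$-subset $Y'$ of $K(z^i)$ containing $Y\setminus\{z^i\}$, and let $z^{i+1}$ be the child of $z^i$ with $K(z^{i+1})=Y'+z^i$. Then $Y\subseteq K[z^{i+1}]$.
\end{proof}

\subsection{Layered Torsos}

A graph $F$ is \defn{$w$-almost-embeddable} if $F=F_0\cup F_1\cup\dots\cup F_r$ with $r\leq w$, where:
\begin{itemize}
\item $F_0$ is embedded in a surface of Euler genus at most $w$;
\item the graphs $F_1,\dots,F_r$, called \defn{vortices}, are pairwise vertex-disjoint;
\item the surface has disjoint closed discs $D_1,\dots,D_r$ whose interiors avoid $F_0$, and the boundary of $D_i$ meets $F_0$ exactly in $V(F_0)\cap V(F_i)$;
\item if $v_1,\dots,v_n$ are the vertices on the boundary of $D_i$ in order, then $F_i$ has a path-decomposition $(C_1,\dots,C_n)$ of width at most $w$ with $v_j\in C_j$ for all $j$.
\end{itemize}

We use the refinement of the Graph Minor Structure Theorem due to Dvo\v r\'ak and Thomas; see also \cite{DEMW}. The vertices in $M$ below are usually called the major apex vertices.

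\begin{thm}[\cite{DT}]
\label{thm:DT}
For every $k\geq1$ and every $k$-apex graph $X$ there exists $w_0$ such that every $X$-minor-free graph $G$ has a tree-decomposition with the following property. For each torso $G_x$ there are sets $M\subseteq A\subseteq V(G_x)$ with $|A|\leq w_0$ and $|M|\leq k-1$, such that $G_x-A$ is $w_0$-almost-embeddable, and each neighbour in $G_x$ of a vertex of $A\setminus M$ lies in $A$ or in a vortex.
\end{thm}

We also use that almost-embeddable graphs have bounded layered treewidth, as shown by Dujmovi\'c, Morin and Wood.

\begin{thm}[\cite{DMW}]
\label{thm:DMW}
For every $w$ there exists $\ell\geq1$ such that every $w$-almost-embeddable graph has a layering and a tree-decomposition in which each bag has at most $\ell$ vertices in each layer.
\end{thm}

These combine as follows.

\begin{lem}
\label{lem:torsos}
For every $k\geq1$ and every $k$-apex graph $X$ there exists $w$ such that every $X$-minor-free graph $G$ has a rooted tree-decomposition $(B_x:x\in V(T))$ with the following property. For each node $x$ there are sets $M_x\subseteq A_x\subseteq B_x$ and a layering $(L^x_0,L^x_1,\dots)$ of $G_x-A_x$ such that:
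\begin{enumerate}[label=\textbf{(T\arabic*):},leftmargin=4em]
\item $|A_x|\leq w$, and $A_x$ contains every vertex that $B_x$ shares with the bag of its parent;
\item $|M_x|\leq k-1$, and each neighbour in $G_x$ of a vertex of $A_x\setminus M_x$ lies in $A_x\cup L^x_0$;
\item $G_x-A_x$ has a tree-decomposition in which each bag has at most $w$ vertices in each layer.
\end{enumerate}
\end{lem}

\begin{proof}
Take the tree-decomposition from Theorem~\ref{thm:DT} and root it arbitrarily. Fix a node $x$, with its sets $M\subseteq A$, and let $F:=G_x-A$. For each vortex of $F$, add a new vertex adjacent to the whole vortex, and put it in every bag of the path-decomposition of that vortex. The resulting graph is $(w_0+1)$-almost-embeddable. Apply Theorem~\ref{thm:DMW} to it and delete the new vertices. We get a layering $(V_0,V_1,\dots)$ and a tree-decomposition of $F$, such that each bag has at most $\ell$ vertices in each layer and each vortex meets at most three layers.

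Let $J$ be the intersection of $B_x$ with the bag of its parent, with $J:=\varnothing$ if $x$ is the root. Then $J\setminus A$ is a clique of $F$, so it lies in one bag and in two consecutive layers. Hence $|J\setminus A|\leq2\ell$, and $J\setminus A$ together with its neighbours in $F$ meets at most four layers.

Let $I$ consist of $0$, the indices of these layers, and the indices of the layers that meet a vortex. Then $|I|\leq3w_0+5$. Define $A_x:=A\cup J$ and $M_x:=M$, and let
\[
L^x_j:=\bigcup\Big\{V_i\setminus J:\ \min_{h\in I}|i-h|=j\Big\}.
\]
This is a layering of $G_x-A_x$, since the distance from $i$ to $I$ changes by at most $1$ when $i$ does. A vertex of $A_x\setminus M_x$ lies in $A\setminus M$ or in $J\setminus A$. In either case its neighbours in $F$ lie in layers indexed by $I$, which gives (T2). Each $L^x_j$ meets at most $2|I|$ of the sets $V_i$. So (T1) and (T3) hold with $w:=w_0+2\ell(3w_0+5)$.
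\end{proof}

\subsection{The Embedding}

The next proposition constructs the projection to $\vec S_k$. It fixes the direction of some edges of $G$ and leaves the others free.

\begin{prop}
\label{prop:projection}
For every $k\geq1$ and every $k$-apex graph $X$ there exists $w$ such that the following holds for every $X$-minor-free graph $G$. There are a tree-decomposition $\mathcal D$ of $G$, a map $\pi$ from $V(G)$ to the sites of $\vec S_k$, and a division of $E(G)$ into \defn{free} edges and \defn{forced} edges, where each forced edge has a direction, such that:
\begin{enumerate}[label=\textbf{(I\arabic*):},leftmargin=4em]
\item if $uv$ is free, then $\pi(u)=\pi(v)$, or one of $\pi(u)$ and $\pi(v)$ is a child of the other;
\item if $\overrightarrow{uv}$ is forced, then $\pi(u)\in K[\pi(v)]$;
\item on each bag of $\mathcal D$, the map $\pi$ takes each value at most $2w$ times;
\item for each bag of $\mathcal D$, at most $w^2+w$ vertices are tails of forced edges whose heads are in that bag.
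\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:torsos}. The \defn{home} $h(v)$ of a vertex $v$ is the node closest to the root whose bag contains $v$. By (T1), every vertex of $B_x\setminus A_x$ has home $x$.

\smallskip\noindent\textbf{The map $\pi$.}
We process the nodes of $T$ from the root downwards, and define $\pi(v)$ when $h(v)$ is processed. Before a node $x$ is processed, it is given a site $z_x$ satisfying
\begin{equation}
\label{eq:invariant}
\pi(v)\in K[z_x]\quad\text{for all }v\in B_x\text{ with }h(v)\neq x.
\end{equation}
The root is given $z_0$.

To process $x$, first set $\pi(v):=z_x$ for each $v\in A_x$ with home $x$. By \eqref{eq:invariant},
\begin{equation}
\label{eq:apex}
\pi(A_x)\subseteq K[z_x].
\end{equation}
Since $|\pi(M_x)|\leq k-1$, Lemma~\ref{lem:S}(b) provides sites $z_x=z_x^0,z_x^1,\dots$, each a child of the one before, with
\begin{equation}
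\label{eq:major}
\pi(M_x)\subseteq K[z_x^i]\quad\text{for all }i\geq0.
\end{equation}
Set $\pi(v):=z_x^i$ for each $v\in L^x_i$. Different layers of $x$ receive different sites.

Now let $y$ be a child of $x$ in $T$. The vertices of $B_y$ whose home is not $y$ form the set $J:=B_x\cap B_y$, which is a clique of $G_x$. We choose $z_y$ so that $\pi(J)\subseteq K[z_y]$.

\textbf{Case 1:} $J\subseteq A_x\cup L^x_0$. Take $z_y:=z_x$. Then $\pi(J)\subseteq K[z_y]$ by \eqref{eq:apex}.

\textbf{Case 2:} $J$ meets $L^x_i$ for some $i\geq1$. Choose $i$ as large as possible. Since $J$ is a clique, (T2) gives $J\subseteq M_x\cup L^x_{i-1}\cup L^x_i$. Take $z_y:=z_x^i$. Then $\pi(J)\subseteq K[z_y]$ by \eqref{eq:major}, and because $z_x^{i-1}\in K(z_x^i)$.

Thus \eqref{eq:invariant} holds for $y$, and the definition of $\pi$ is complete.

\smallskip\noindent\textbf{The edges.}
Given an edge of $G$, let $x$ be the node closest to the root whose bag contains both ends. At least one end has home $x$. If neither end is in $A_x$, declare the edge free. Its ends lie in the same layer or in consecutive layers of $x$, so (I1) holds.

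Otherwise we can name the ends $u$ and $v$ so that $u\in A_x$ and $h(v)=x$. Declare the edge forced, with direction $\overrightarrow{uv}$. If $v\in A_x\cup L_0^x$, then $\pi(v)=z_x$ and (I2) follows from \eqref{eq:apex}. If $v\in L^x_i$ with $i\geq1$, then $u\in M_x$ by (T2), and (I2) follows from \eqref{eq:major}. Note that
\begin{equation}
\label{eq:tails}
\text{every forced edge with head $v$ has its tail in $A_{h(v)}$.}
\end{equation}

\smallskip\noindent\textbf{The tree-decomposition.}
For each node $x$, add $A_x$ to every bag of the tree-decomposition in (T3), using the single bag $A_x$ if $B_x=A_x$. This gives a tree-decomposition of $G_x$. For each edge $xy$ of $T$, the set $B_x\cap B_y$ is a clique in both torsos, so it lies in a bag on each side. Join the corresponding two nodes by an edge. The result is a tree-decomposition $\mathcal D$ of $G$.

Each bag of $\mathcal D$ has the form $A_x\cup C$, where $C\subseteq B_x\setminus A_x$ has at most $w$ vertices in each layer of $x$. So $\pi$ takes each value at most $w$ times on $C$, and $|A_x|\leq w$ gives (I3). By \eqref{eq:tails}, the forced edges with heads in $C$ have their tails in $A_x$, and each vertex of $A_x$ is the head of at most $w$ forced edges. This gives (I4).
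\end{proof}

The first factor comes from the following theorem of Illingworth, Scott and Wood, which is also the source of the bound $t-2$ in Theorem~\ref{thm:dense}.

\begin{thm}[\cite{ISW}]
\label{thm:ISW}
Let $s,r\geq2$. Let $G$ be a graph with no minor obtained by attaching a connected $r$-vertex graph to the whole of $K_s$. Then for every tree-decomposition $\mathcal D$ of $G$ there is a partition $\mathcal P$ of $V(G)$ such that $\tw(G/\mathcal P)\leq s$ and each part lies in the union of at most $r-1$ bags of $\mathcal D$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=a(X)$, $s:=b(X)$ and $r:=|V(X)|$, and let $G$ be $X$-minor-free. Take $w$, $\mathcal D$, $\pi$ and the forced edges from Proposition~\ref{prop:projection}. Attaching any connected $r$-vertex graph to $K_s$ yields a graph containing $X$, because $X$ has at most one edge outside some set of $s$ vertices. So Theorem~\ref{thm:ISW} applies to $G$ and $\mathcal D$. Let $\mathcal P$ be the resulting partition, let $H:=G/\mathcal P$, and let $\pi_1(v)$ be the part containing $v$.

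Since $\tw(H)\leq s$, the graph $H$ has an orientation with maximum indegree at most $s$. Direct each free edge of $G$ that joins two different parts in agreement with this orientation, and direct the other free edges arbitrarily. Together with the forced edges, this orients $G$.

Let $\vec H$ consist of the chosen orientation of $H$, together with an arc from $\pi_1(u)$ to $\pi_1(v)$ for each forced edge $\overrightarrow{uv}$ between different parts. The underlying graph of $\vec H$ is still $H$, and $\pi_1$ satisfies (E1). Each part lies in at most $r-1$ bags, so (I4) gives
\[
\indeg(\vec H)\leq d:=s+(r-1)(w^2+w).
\]

Let $\vec S$ be the subdigraph of $\vec S_k$ induced by $\pi(V(G))$, and let $\pi_2:=\pi$. By Lemma~\ref{lem:S}(a), $\stw(S)\leq k$ and $\indeg(\vec S)\leq2k$. The map $\pi_2$ satisfies (E1) on the forced edges by (I2). It satisfies (E1) on the free edges, whichever way they were directed, by (I1). Finally, (I3) shows that (E2) holds with $c:=2w(r-1)$. The result follows from Observation~\ref{obs:embed}.
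\end{proof}

\section{Lower Bounds on Treewidth}
\label{s:lower}

\subsection{The Larger Factor}

As in \cite{HWY}, we attach many vertices to each clique and use the indegree bound to pick a useful one. We then keep track of the factors in which the chosen path makes irreversible progress.

\begin{proof}[Proof of Theorem~\ref{thm:larger}]
Let $R:=(m+1)^{k-1}$ and $N:=c(d+1)^{Rm}+1$. Build $G$ from a single vertex $v_0$ in $R$ rounds. In each round, attach $N$ pairwise non-adjacent vertices to each non-empty clique of size at most $k$ present at the start of the round. Then $\tw(G)\leq k$. Fix an embedding of $G$ as in the statement.

Let $u$ and $v$ be adjacent in $G$. Say the step from $u$ to $v$ has \defn{type $i$} if $\vec H_i$ has no directed walk of length at most $R$ from $\pi_i(v)$ to $\pi_i(u)$. Walks of length $0$ are included. By (E1), a step that has a type follows the orientation of $G$. In each factor, at most $(d+1)^R$ vertices can reach $\pi_i(u)$ by such a walk. So by (E2), among any $N$ neighbours of $u$ there is one for which the step has a type.

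We will choose vertices $v_1,v_2,\dots$, with $v_r$ added in round $r$, such that the step from $v_{r-1}$ to $v_r$ has a type $i_r$. For any such sequence,
\begin{equation}
\label{eq:irreversible}
\pi_{i_r}(v_e)\neq\pi_{i_r}(v_f)\quad\text{whenever }e<r\leq f.
\end{equation}
Indeed, otherwise the projections of $v_r,\dots,v_f$, followed by those of $v_e,\dots,v_{r-1}$, would give a directed walk of length less than $R$ from $\pi_{i_r}(v_r)$ to $\pi_{i_r}(v_{r-1})$.

After choosing $v_r$ we maintain a subsequence $(u_1,\dots,u_j)$ of $(v_0,\dots,v_r)$ that is a clique, with $j\leq k$ and $u_j=v_r$. Initially it is $(v_0)$. For $1\leq h<j$, let $g_h$ be the set of types chosen for the steps between $u_h$ and $u_{h+1}$. For $j\leq h\leq k-1$, let $g_h:=\varnothing$.

Choose $v_{r+1}$ among the $N$ vertices attached to this clique in round $r+1$, so that the step from $v_r$ to $v_{r+1}$ has a type $i$.

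\textbf{Case 1:} $i\in g_h$ for every $h\in\{1,\dots,k-1\}$. Then $j=k$, and a step of type $i$ lies between any two of $u_1,\dots,u_k,v_{r+1}$. By \eqref{eq:irreversible} these vertices form a $\pi_i$-rainbow clique. So $H_i$ contains $K_{k+1}$, and we stop.

\textbf{Case 2:} Otherwise, let $h$ be least with $i\notin g_h$. Then $h\leq\min\{j,k-1\}$. Replace the clique by $(u_1,\dots,u_h,v_{r+1})$. The sets $g_1,\dots,g_{h-1}$ do not change, and $g_h$ strictly grows.

In Case 2 the vector $(|g_1|,\dots,|g_{k-1}|)\in\{0,\dots,m\}^{k-1}$ increases lexicographically. This can happen at most $R-1$ times, so Case 1 occurs by round $R$.
\end{proof}

\subsection{The Smaller Factor}

Let $W_n$ be the $n\times n$ grid with one diagonal added in each square. It is planar and has treewidth at least $n$. The Hex Lemma \cite{Gale} says that for every $B\subseteq V(W_n)$, either $W_n[B]$ contains a top--bottom path or $W_n-B$ contains a left--right path. The same holds with the two directions exchanged. Its use with tree-decompositions, and the nested grids below, follow \cite{LNW}.

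\begin{lem}
\label{lem:hex}
Every tree-decomposition of $W_n$ has a bag that contains the vertices of an $n$-vertex path.
\end{lem}

\begin{proof}
Every left--right path meets every top--bottom path. Hence the subgraphs that are the union of one path of each kind are connected and pairwise intersecting. Some bag $B$ meets all of them. Thus $W_n-B$ lacks a path of one of the two kinds, and by the Hex Lemma $W_n[B]$ contains a path of the other kind. This path has at least $n$ vertices.
\end{proof}

\begin{lem}
\label{lem:path}
Colour a path on at least $(mb+1)(b+1)$ vertices so that each colour is used at most $b$ times, and let $O$ be a set of at most $m$ colours. Then the ends of some edge have distinct colours, neither of which is in $O$.
\end{lem}

\begin{proof}
Deleting the vertices with colours in $O$ removes at most $mb$ vertices and leaves at most $mb+1$ subpaths. One of these has more than $b$ vertices, so it is not monochromatic.
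\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smaller}]
Let $b:=(p+1)c$ and $n:=(kb+1)(b+1)$. Build $G$ from the empty graph in $k+1$ rounds. In each round, attach $W_n$ to each clique of size at most $k$ present at the start of the round, including the empty clique. Each attachment pastes a $k$-apex graph along a clique of size at most $k$. Fix an embedding of $G$ in $H_1\boxtimes H_2\boxtimes K_c$ with $\tw(H_1)\leq p$.

Let $C$ be a $\pi_2$-rainbow clique of size at most $k$, and let $W$ be a grid attached to $C$. Take a tree-decomposition of $H_1$ of width at most $p$. The preimages of its bags under $\pi_1$ give a tree-decomposition of $W$, and on each of these preimages $\pi_2$ takes each value at most $b$ times. Apply Lemma~\ref{lem:hex}, and then Lemma~\ref{lem:path} with $O:=\pi_2(C)$. We obtain an edge $uv$ of $W$ such that $C+u+v$ is $\pi_2$-rainbow.

Start with the empty clique. By induction, for each $j\in\{0,\dots,k\}$ there is a $\pi_2$-rainbow $j$-clique after $j$ rounds, and a $\pi_2$-rainbow $(j+2)$-clique after $j+1$ rounds. The case $j=k$ proves the theorem.
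\end{proof}

\subsection{Both Factors}

We first use sparsity to find a diagonal clique. The last two steps adapt the double-fan argument of \cite{DHKWY}.

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Fix $c$ and $d$, and let $n$ be sufficiently large in terms of $k$, $c$ and $d$. Build $G$ from the empty graph in $k+4$ rounds. In each round, consider the cliques present at the start of the round. Attach $W_n$ to each one of size at most $k$, including the empty clique. Attach an $n$-vertex path to each one of size $k+1$ or $k+2$. A path attached to $K_2$ gives a planar graph, so each attachment pastes a $k$-apex graph along a clique of size at most $k+2$.

Suppose that $G$ is contained in $(\vec H_1\boxslash\vec H_2)\boxtimes K_c$, where both maximum indegrees are at most $d$, $\tw(H_1)\leq k+2$ and $\tw(H_2)\leq k+1$.

\begin{claim}
\label{claim:fresh}
Let $C$ be a clique of size at most $k$, and let $W$ be a grid attached to $C$. Then some vertex $u$ of $W$ satisfies $\pi_i(u)\notin N^-[\pi_i(C)]$ for both $i\in\{1,2\}$.
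\end{claim}

\begin{proof}
Let $O_i:=N^-[\pi_i(C)]$, so $|O_i|\leq k(d+1)$. Let $V_i$ be the set of vertices of $W$ whose $H_i$-projection is in $O_i$, and suppose that $V_1\cup V_2=V(W)$. Let $Z$ be the set of vertices $v$ of $W$ with $\pi_i(v)\in N^-[O_i]$ for both $i$. Then $|Z|\leq ck^2(d+1)^4$.

By (E1), every arc between $V_1$ and $V_2$ has its tail in $Z$. So each component of $W-Z$ lies within $V_1$ or within $V_2$. The graph $W[V_i]$ is contained in $H_{3-i}\boxtimes K_{c|O_i|}$, so its treewidth is at most $(k+3)ck(d+1)$. Hence $\tw(W)$ is bounded in terms of $k$, $c$ and $d$, contrary to the choice of $n$.
\end{proof}

Apply Claim~\ref{claim:fresh} in each of the first $k+1$ rounds, starting from the empty clique. We obtain a diagonal clique $C+u$ with $|C|=k$, such that $\pi_i(u)\notin N^-[\pi_i(C)]$ for both $i$.

Call a neighbour $v$ of $u$ \defn{forward} if $\pi_i(v)\notin N^-[\{\pi_i(u)\}]$ for some $i$. At most $c(d+1)^2$ neighbours of $u$ are not forward. A forward neighbour $v$ differs from $u$ in some projection. Moreover, the edge $uv$ is directed towards $v$, so by (E1) and the choice of $u$,
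\begin{equation}
\label{eq:forward}
\pi_i(v)\notin\pi_i(C)\quad\text{for both }i\in\{1,2\}.
\end{equation}

\begin{claim}
\label{claim:diagonal}
After $k+3$ rounds there is a diagonal $(k+2)$-clique.
\end{claim}

\begin{proof}
Let $v$ be a forward neighbour of $u$ on the path attached to $C+u$ in round $k+2$. If $v$ differs from $u$ in both projections, then $C+u+v$ is diagonal by \eqref{eq:forward}. So assume that $\pi_i(u)=\pi_i(v)$ and $\pi_j(u)\neq\pi_j(v)$, where $\{i,j\}=\{1,2\}$.

The path attached to $C+u+v$ in round $k+3$ has a subpath $Q$ consisting of forward neighbours of $u$, whose length tends to infinity with $n$. Suppose that some vertex $v'$ of $Q$ has $\pi_i(v')\neq\pi_i(u)$. Since $\pi_j(v')$ differs from $\pi_j(u)$ or from $\pi_j(v)$, one of $C+u+v'$ and $C+v+v'$ is diagonal, as required.

Otherwise $\pi_i$ is constant on $Q$, so $\pi_j$ takes each value at most $c$ times on $Q$. By Lemma~\ref{lem:path}, some edge of $Q$ extends $C+u+v$ to a $\pi_j$-rainbow $(k+4)$-clique. This contradicts $\tw(H_j)\leq k+2$.
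\end{proof}

Let $C'$ be the clique from Claim~\ref{claim:diagonal}, and let $Q'$ be the path attached to it in the last round. Since $H_2$ does not contain $K_{k+3}$, we have $\pi_2(V(Q'))\subseteq\pi_2(C')$. So $\pi_1$ takes each value at most $c(k+2)$ times on $Q'$. By Lemma~\ref{lem:path}, some edge of $Q'$ extends $C'$ to a $\pi_1$-rainbow $(k+4)$-clique. This contradicts $\tw(H_1)\leq k+2$.
\end{proof}

\subsection{Optimality}

Let $X$ be non-planar, and suppose that the class of $X$-minor-free graphs is $(p,q)$-embeddable with $p\geq q$. Graphs of treewidth less than $\tw(X)$ are $X$-minor-free, so Theorem~\ref{thm:larger} gives
\begin{equation}
\label{eq:p}
p\geq\tw(X)-1.
\end{equation}
Theorem~\ref{thm:smaller} with $k=a(X)-1$, together with Observation~\ref{obs:paste}, gives
\begin{equation}
\label{eq:q}
q\geq a(X)\quad\text{if $X$ is $a(X)$-connected.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Kt}]
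We have $a(K_t)=t-4$, $b(K_t)=t-2$ and $\tw(K_t)=t-1$. Sufficiency follows from Theorem~\ref{thm:main}, and necessity from \eqref{eq:p} and \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kst}]
The graph $K_{s,t}$ is $s$-connected, with $a(K_{s,t})=s-2$ and $b(K_{s,t})\leq s$. Sufficiency follows from Theorem~\ref{thm:main}, and $q\geq s-2$ is necessary by \eqref{eq:q}. Suppose that $p\leq s-1$. Since $p\geq q$ and $(p,q)\neq(s-1,s-1)$, we have $q\leq s-2$. This is ruled out by Theorem~\ref{thm:both} with $k=s-3$, together with Observation~\ref{obs:paste}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(1) $\Rightarrow$ (2): Let $X\notin\mathcal G$ be $k$-apex. If $X$ is planar, replace it by its disjoint union with $K_5$. Apply Theorem~\ref{thm:main}, and absorb $K_c$ into the first factor by taking the directed product of $\vec H$ with the complete digraph on $c$ vertices. Its treewidth and maximum indegree remain bounded.

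(2) $\Rightarrow$ (3): We have $\vec H\boxslash\vec S\subseteq H\boxtimes S$ and $\tw(S)\leq\stw(S)$.

(3) $\Rightarrow$ (1): If $\mathcal G$ contains every $k$-apex graph, then it contains the graph of Theorem~\ref{thm:smaller} for every $p$, which contradicts (3).
\end{proof}

\section{A Conjecture about Complete Bipartite Minors}
\label{s:conj}

Our methods do not decide the one pair omitted from Theorem~\ref{thm:Kst}. We expect that it is achievable.

\begin{conj}
\label{conj:Kst}
For all $t\geq s\geq3$, the class of $K_{s,t}$-minor-free graphs is $(s-1,s-1)$-embeddable.
\end{conj}

The case $s=t=3$ includes the statement that planar graphs are $(2,2)$-embeddable, which was conjectured by Hendrey, Wood and Yip \cite{HWY}. The same authors proved that graphs of simple treewidth $s$ are $(s-1,s-1)$-embeddable, even without the clique factor. This is the main evidence for Conjecture~\ref{conj:Kst}.

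Finally, Theorem~\ref{thm:char} is false for $k\geq2$ without the assumption on clique-sums. The class of $k$-apex graphs is $(4,2)$-embeddable for every $k$: apply Theorem~\ref{thm:planar}, add a dominant source to each factor, and send all $k$ apex vertices to the pair of sources. We leave open the problem of finding the least treewidth of the smaller factor for an arbitrary minor-closed class.

\end{document}
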